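\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Rearrangement sets for Ces\`aro means of higher order\\ and for complex series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the set $\RS_k$ of all values to which the rearrangements of a given
series are summable by Ces\`aro means of order $k$. Bagemihl and Erd\H{o}s
(1954) proved that, for a real series, a nonempty set $\RS_1$ is a point, an
arithmetic progression or the whole line. This answered the first part of
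Mazur's Problem~28 in the Scottish Book. The second part asks the same question
for other methods of summation. We show that the answer is negative for
Ces\`aro means of every integer order $k\ge 90$: there is a real series with
$\RS_k=\Z\pm\frac13$. The answer is positive for every $k$ if zero is a limit
point of the terms.

We also determine the rearrangement sets of complex series. For every $k\ge1$
they are precisely the analytic subsets of the plane. Thus neither the
L\'evy--Steinitz theorem nor the theorem of Bagemihl and Erd\H{o}s extends to
Ces\`aro sums of complex series.
\end{abstract}

\section{Introduction}

The sum of an infinite series can depend on the order of its terms. By
Riemann's theorem, the sums of the rearrangements of a convergent real series
form a point or the whole line. L\'evy~\cite{Levy} and
Steinitz~\cite{Steinitz} showed that for a convergent series in $\R^d$ they
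form an affine subspace. This paper is about the same question with Ces\`aro
summability in place of convergence.

For a series $\sum_{n\ge0}b_n$ with partial sums $s_n$, the \emph{iterated
sums} are
\begin{equation}\label{eq:iter}
  S^0_n=s_n,\qquad
  S^j_n=\sum_{m\le n}S^{j-1}_m=\sum_{m\le n}\binom{n-m+j}{j}b_m .
\end{equation}
For an integer $k\ge1$, the series is \emph{$(C,k)$-summable} to $w$ if
\begin{equation}\label{eq:u}
  u_n:=S^k_n-w\binom{n+k}{k}=o(n^k).
\end{equation}
The \emph{rearrangement set} $\RS_k$ of a series $\sum a_n$ consists of all $w$
such that $\sum a_{\pi(n)}$ is $(C,k)$-summable to $w$ for some permutation
$\pi$ of $\N=\{0,1,2,\dots\}$.

Mazur observed that the set $\RS_1$ of a real series can be an arithmetic
progression $\alpha\Z+\beta$. In Problem~28 of the Scottish
Book~\cite{Scottish} he asked whether this is the only possibility besides a
point and the line, and he put the same question for other methods of
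summation. Bagemihl and Erd\H{o}s~\cite{BE} gave a positive answer for $k=1$.
Erd\H{o}s~\cite{Erdos} proposed to extend their theorem to Ces\`aro means of
higher order and to series with complex terms.

\medskip\noindent
Irregular rearrangement sets are known for some other methods. Lorentz and
Zeller~\cite{LZ} proved that every analytic set of reals is the rearrangement
set of some series for some regular matrix method. There, the method is built
to fit the set. Recently Martens~\cite{Martens} showed that convergence along
every third partial sum can give a set that is not a coset of a subgroup. We
know of no earlier result that decides either of the two questions for
Ces\`aro means.

\subsection{Contributions of this paper}

We begin with real series.

\begin{enumerate}[a)]
\item For every integer $k\ge90$ we construct a real series with
\[
  \RS_k=\bigl(\Z+\tfrac13\bigr)\cup\bigl(\Z-\tfrac13\bigr),
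\]
see Theorem~\ref{thm:real}. This set is not an arithmetic progression. Hence
Mazur's question has a negative answer for all but finitely many of the methods
$(C,k)$.

\item If zero is a limit point of the terms, then for every $k\ge1$ a nonempty
set $\RS_k$ is a point, an arithmetic progression or $\R$, see
Theorem~\ref{thm:tame}.
\end{enumerate}

\noindent
The orders $2\le k\le89$ remain undecided for real series that do not satisfy
the hypothesis of~b). For complex series our answer covers every order. Recall
that a subset of $\C$ is \emph{analytic} if it is empty or a continuous image
of $\N^\N$. Every Borel set is analytic, but not conversely~\cite{Kechris}.

\begin{enumerate}[a)]
\setcounter{enumi}{2}
\item For every $k\ge1$, the sets $\RS_k$ of complex series are exactly the
analytic subsets of $\C$. One series realizes a given set for all $k$
simultaneously, see Theorem~\ref{thm:complex}. For example, $\RS_1$ can be a
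pair of points, an open disc or a set that is not Borel.
\end{enumerate}

\noindent
The main ingredient of a) is a rigidity theorem, which we prove in
Section~\ref{sec:rigid}. It provides $M$ integer weights such that two
congruences, to a modulus polynomial in $M$, force $M$ integers of size $O(M)$
to form an arithmetic progression. The proof of c) is independent of it.

\subsection{An averaging lemma}

We pass from Ces\`aro means back to partial sums by the standard device of
finite differences. Write $\Delta v_n=v_n-v_{n-1}$, where sequences vanish at
negative indices. The sequence~\eqref{eq:u} satisfies
\begin{equation}\label{eq:diff}
  \Delta^{k-j}u_n=S^j_n-w\binom{n+j}{j}\quad(0\le j\le k),\qquad
  \Delta^{k+1}u_n=b_n\quad(n\ge1).
\end{equation}
In particular $\Delta^ku_n=s_n-w$, and the terms of a $(C,k)$-summable series
are $o(n^k)$.

\begin{lemma}\label{lem:avg}
Let $j\ge1$ and let $I$ be an interval of $\ell\ge2j$ integers. For every
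sequence $v$, some convex combination of the numbers $\Delta^jv_m$, $m\in I$,
has absolute value at most
\[
  (4j/\ell)^j\max_{m\in I}|v_m| .
\]
\end{lemma}

\begin{proof}
Let $n=\max I$ and $h=\lfloor(\ell-1)/j\rfloor\ge\ell/(2j)$. If $\tau$ is the
shift $\tau v_m=v_{m-1}$, then
$(1-\tau^h)^j=(1+\tau+\dots+\tau^{h-1})^j\Delta^j$. So
$h^{-j}(1-\tau^h)^jv_n$ is a convex combination of the required kind. Its
absolute value is at most $(2/h)^j\max_I|v|$.
\end{proof}

We also use the following textbook facts~\cite{HardyBook}. Convergence implies
$(C,1)$-summability, and $(C,k)$-summability implies $(C,k+1)$-summability, to
the same value. Permuting finitely many terms does not change a $(C,k)$-sum.
Inserting or deleting one term changes it by the value of that term.

\section{Rigid sequences}\label{sec:rigid}

A \emph{pattern} is a real sequence $f=(f_0,\dots,f_{M-1})$. We identify it
with the polynomial $f(z)=\sum f_iz^i$ and write $\|f\|=\sum|f_i|$. Its
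\emph{moments}
\[
  \mu_j(f)=\sum_if_i\binom ij
\]
are the Taylor coefficients of $f(z)$ at $z=1$. We say that $f$ has
\emph{order} $m$ if $\mu_j(f)=0$ for all $j<m$. Equivalently, $(1-z)^m$ divides
$f(z)$, or $\sum f_iq(i)=0$ for all polynomials $q$ of degree less than $m$. In
this section $M\to\infty$ and all other parameters are fixed.

We first construct small integer patterns with prescribed moments. The rounding
step in the proof is familiar from sigma-delta quantization,
see~\cite{DD}.

\begin{lemma}\label{lem:moments}
Let $\mu_0,\dots,\mu_{m-1}$ be integers with $\mu_j=O(M^{j+1})$, and let
$d=\lfloor M/m\rfloor$. There is an integer pattern $\nu$ with
$\mu_j(\nu)=\mu_j$ for $j<m$, such that $\|\nu\|=O(M)$ and $|\nu_i|\le2^m$ for
all $i\notin\{0,d,\dots,(m-1)d\}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the linear functional on polynomials of degree less than $m$
that maps $\binom xj$ to $\mu_j$. Let $\ell_0,\dots,\ell_{m-1}$ be the Lagrange
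polynomials for the nodes $0,d,\dots,(m-1)d$. The coefficient of $\binom xj$ in
$\ell_a$ is the $j$-th forward difference of $\ell_a$ at $0$. It is
$O(d^{-j})$, because $\ell_a$ is a fixed polynomial in $x/d$. Hence
$\lambda(\ell_a)=O(M)$. The real pattern $\nu'$ with
$\nu'_{ad}=\lambda(\ell_a)$ and all other entries zero has the prescribed
moments.

So does the integer pattern $\nu''(z)=\sum_{j<m}\mu_j(z-1)^j$. Thus
$\nu'-\nu''=(1-z)^mV(z)$ for a real polynomial $V$. Round the coefficients of
$V$ down and put $\nu=\nu''+(1-z)^m\lfloor V\rfloor$. This integer pattern has
the prescribed moments, and $|\nu_i-\nu'_i|\le2^m$ for all $i$.
\end{proof}

The next lemma replaces an equation with weights of low order by a congruence
with weights of high order.

\begin{lemma}\label{lem:cong}
Fix integers $k,C,J\ge1$, $e\ge0$ and $m$ with $e+2J<m\le k$. Let $f\ne0$ be an
integer pattern of order $m$ with $\|f\|=O(M^e)$. Let $p$ be an integer with
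\[
  2M^{J+2}\|f\|(CM)^J<p=O(M^{e+2J+2}).
\]
For large $M$ there is an integer pattern $\tilde f$ such that
\begin{enumerate}[i)]
\item $\mu_j(\tilde f)\equiv0\pmod p$ for $0\le j\le k$;
\item if $1\le j\le J$ and $x_0,\dots,x_{M-1}\in[0,CM]$ are integers with
$\sum\tilde f_ix_i^j\equiv0\pmod p$, then $\sum f_ix_i^j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=M^{J+2}$, and for $j\le k$ let $\mu_j\in[0,p)$ be the residue of
$W\mu_j(f)$ modulo $p$. Then $\mu_j=0$ for $j<m$. For $j\ge m$ we have
$\mu_j<p=O(M^{m+1})=O(M^{j+1})$. Lemma~\ref{lem:moments} gives an integer
pattern $\nu$ with these $k+1$ moments and $\|\nu\|=O(M)$. The pattern
$\tilde f=Wf-\nu$ satisfies~i).

In the situation of ii) we have $|\sum\nu_ix_i^j|=O(M^{J+1})<W$, and therefore
\[
  \Bigl|\sum\tilde f_ix_i^j\Bigr|\le W\|f\|(CM)^J+W<p .
\]
So $\sum\tilde f_ix_i^j=0$. This gives $W\,|\sum f_ix_i^j|<W$, and the integer
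$\sum f_ix_i^j$ is zero.
\end{proof}

We combine eight such congruences with a sum of squares.

\begin{theorem}\label{thm:rigid}
Fix integers $k\ge8$ and $C\ge1$. For every large $M$ there are a positive
integer $P=O(M^{40})$ and an integer pattern $g$ such that
\begin{enumerate}[i)]
\item $\mu_j(g)\equiv0\pmod P$ for $0\le j\le k$;
\item if $x_0,\dots,x_{M-1}\in[0,CM]$ are integers with
\begin{equation}\label{eq:twocong}
  \sum g_ix_i\equiv\sum g_ix_i^2\equiv0\pmod P,
\end{equation}
then there is an integer $h$ with $x_i=x_0+hi$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d=\lfloor M/8\rfloor$ and $S=\{0,d,\dots,7d\}$. Apply
Lemma~\ref{lem:moments} with $m=8$ and $\mu_j=-257\binom M{j+1}$, and put
$\rho_i=257+\nu_i$. The integer pattern $\rho$ has order $8$ and norm $O(M)$,
and $\rho_i\ge1$ for $i\notin S$. Each of the following eight patterns
satisfies $e+2J<m$.
\[
\begin{array}{l|cccc}
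 \text{pattern} & m & e & J & e+2J+2\\ \hline
 (\rho_i) & 8&1&2&7\\
 (i\rho_i) & 7&2&1&6\\
 (i^2\rho_i) & 6&3&1&7\\
 z^{ad}(1-z^d)^3,\quad a=0,\dots,4 & 3&0&1&4
\end{array}
\]
By Bertrand's postulate we can apply Lemma~\ref{lem:cong} to them with eight
distinct primes $p$. The product $P$ of these primes is $O(M^{40})$. By the
Chinese remainder theorem there is a pattern $g$ that is congruent to each
$\tilde f$ modulo its prime. It satisfies~i).

Assume~\eqref{eq:twocong}. The first three patterns give
\begin{equation}\label{eq:four}
  \sum\rho_ix_i^2=\sum\rho_ix_i=\sum i\rho_ix_i=\sum i^2\rho_ix_i=0 .
\end{equation}
The other five show that the third differences of $x_0,x_d,\dots,x_{7d}$
vanish. So there is a polynomial $q$ of degree at most two with $x_i=q(i)$ for
$i\in S$. Since $\rho$ has order $8$, we have $\sum\rho_iq(i)^2=0$. Together
with~\eqref{eq:four} this yields
\[
  \sum_i\rho_i\bigl(x_i-q(i)\bigr)^2=0 .
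\]
The summands with $i\in S$ vanish and the others have positive weights. Hence
$x_i=q(i)$ for all $i$.

The second difference of $(x_i)$ is thus a constant integer. If it were
nonzero, then $d^2\le|x_0-2x_d+x_{2d}|\le2CM$, which is false for large $M$.
\end{proof}

\section{Real series}\label{sec:real}

Fix $k\ge90$. We construct a series that contains longer and longer
\emph{chains} of huge terms. A summable rearrangement will have to keep every
late chain in one piece, either in its original order or reversed. The average
of the partial sums along the chain is then $\pm\frac13$ modulo $1$.

\subsection{The construction}

The series starts with $N_1$ zeros, followed by \emph{stages} $t=1,2,\dots$.
Each stage consists of one chain followed by \emph{blocks}, and the number of
blocks is divisible by three. Each term is given as the sum of a \emph{large
part} and a \emph{small part}.

Let $N=N_t$ be the number of terms before stage $t$, and let $A\ge1$ be an
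integer that bounds their absolute values. As we shall see, $A$ can be chosen
independently of the number of blocks in stage $t-1$. We may therefore fix $A$
first and then make $N$ as large as we wish. Unless we say otherwise, implied
constants depend only on $k$, $t$ and $A$. We take $N$ so large, in terms of
these three numbers, that the estimates below hold.

Put
\[
  \Lambda=2(A+4),\qquad C=\bigl\lceil\exp(2^{12}kt^2\Lambda)\bigr\rceil .
\]
Choose a prime $M$ and an odd integer $L$ with
\[
  8t\Lambda N\le M\le16t\Lambda N,\qquad
  \tfrac12\sqrt{M/t}\le L\le\sqrt{M/t}.
\]
Take $P$ and $g$ from Theorem~\ref{thm:rigid}, and put
\[
  E=\Bigl\lfloor\frac{N^k}{tPM^3}\Bigr\rfloor,\qquad r=EPM^2,\qquad Q=Mr .
\]
Then
\begin{equation}\label{eq:sizes}
  \frac{N^k}{2t}\le Q\le\frac{N^k}{t},\qquad r\asymp M^{k-1},\qquad
  M^{k-43}=O(E).
\end{equation}

\paragraph{The chain.}
The moments $\mu_0,\dots,\mu_k$ of $g$ are divisible by $P$. Those of
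$1+z+\dots+z^{M-1}$ are the numbers $\binom M{j+1}$, which are divisible by
$M$. Division by $(1-z)^{k+1}$ therefore gives polynomials $G$ and $T$ of
degree less than $M-k-1$, with integer coefficients in $[0,P)$ and $[0,M)$
respectively, such that
\[
  (1-z)^{k+1}G\equiv g\pmod P,\qquad
  (1-z)^{k+1}T\equiv1+z+\dots+z^{M-1}\pmod M .
\]
Let $U=EG+rT$, whose coefficients lie in $[0,Q)$, and let
$c(z)=(1-z)^{k+1}U(z)$. For $0\le i<M$ we have
\begin{equation}\label{eq:ci}
  c_i\in E\Z,\qquad c_i/E\equiv g_i\pmod P,\qquad
  c_i\in Q\Z+r+O(r/M^2).
\end{equation}
The chain has $M$ terms with large parts $c_0,\dots,c_{M-1}$. The small part is
$\frac13$ for the first term, $-\frac13$ for the last, and $0$ for the others.

\paragraph{The blocks.}
A block has $L$ terms. Each small part is $1$, except that the middle one is
$1-L$. If the block starts at position $n$ of the series, let
\[
  H=Q\Bigl\lfloor\frac{\min(n,M^2)^k}{tQ}\Bigr\rfloor .
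\]
The middle term and the next $k+1$ terms form the \emph{burst} of the block.
Their large parts are the coefficients of $H(1-z)^{k+1}$. All other large parts
are zero, so the terms outside the burst equal $1$.

\medskip
Since $H\le M^{2k}$, the terms of stage $t$ are bounded independently of the
number of its blocks, as promised. Every term of stage $t$ other than $1$
exceeds $N_t$ in absolute value. We also require $N_{t+1}>(2CM)^k$, where $C$
and $M$ belong to stage $t$. This completes the construction.

\begin{lemma}\label{lem:lower}
The set $\RS_k$ of this series contains $\Z\pm\frac13$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\{1,-1\}$. Keep all chains as they are if $\varepsilon=1$,
and reverse each of them if $\varepsilon=-1$. In every third block, shift the
burst by $\varepsilon$ positions. This is a rearrangement.

Consider first the series of large parts. Every chain and every burst is a
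multiple of $(1-z)^{k+1}$. So, at a position $n$ in stage $t$, the iterated sum
$S^k_n$ is zero, or a coefficient of $\pm U$, or the number $H$ of the current
block. Hence $|S^k_n|\le n^k/t$, and this series is $(C,k)$-summable to $0$.

Now let $s'_n$ be the partial sums of the small parts. They vanish at the end
of every chain and every block. On the rest of a chain they equal
$\varepsilon/3$. They add up to $0$ over an unchanged block and to
$\varepsilon L$ over a changed one. For $n$ in stage $t$ we get, with an
absolute constant,
\[
  \sum_{N_1\le m\le n}\bigl(s'_m-\varepsilon/3\bigr)=O(t+n/t),
\]
because $L^2\le M/t\le n/t$ inside the blocks. So the small parts are
$(C,1)$-summable to $\varepsilon/3$, and $\varepsilon/3\in\RS_k$.

Finally, infinitely many terms equal $1$. Inserting or deleting one such term
is therefore a rearrangement, and $\RS_k+\Z=\RS_k$.
\end{proof}

\subsection{Chains cannot be broken}

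Let $\sum b_n$ be any rearrangement that is $(C,k)$-summable to a number $w$,
and let $s_n$ and $u_n$ be as in~\eqref{eq:iter} and~\eqref{eq:u}. For all
sufficiently large $t$, the number $N=N_t$ satisfies
\begin{equation}\label{eq:late}
  |w|\le N,\qquad |u_n|\le n^k\ \ (n\ge N),\qquad
  |b_n|\le\max(n,N)^k\ \ (n\ge0).
\end{equation}
Fix such a $t$. The words \emph{chain term} and \emph{burst term} now refer to
stage $t$. Let $x_i$ be the position in $(b_n)$ of the chain term with large
part $c_i$.

By~\eqref{eq:late} and $N_{t+1}>(2CM)^k$, each of $b_0,\dots,b_{2CM}$ is a
chain term, a burst term, a term $1$, or one of the $N$ terms before stage $t$.
We regard terms of the last two kinds as consisting of a small part only. We
shall use two facts.

\begin{enumerate}
\item[(F1)] The small parts of $b_0,\dots,b_{2CM}$ are $O(\sqrt M)$.
\item[(F2)] There are $O(\sqrt M)$ burst terms among $b_0,\dots,b_{2CM}$, and
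none among $b_0,\dots,b_{2\Lambda N}$.
\end{enumerate}

\noindent
The first is clear. For the second, note that a block starts at a position
$n\ge M$ of the original series. Its burst terms have absolute value at least
$\min(n,M^2)^k/t-Q-L$. This exceeds $(2\Lambda N)^k$. It also exceeds $(2CM)^k$
unless $n=O(M)$, and only $O(M/L)$ blocks start that early.

Let $v_n$ be the iterated sum $S^k_n$ of the sequence that has $c_i$ at
position $x_i$ and zeros elsewhere. The next lemma says that the chain can be
neither postponed nor spread out evenly.

\begin{lemma}\label{lem:early}
We have $\min_ix_i\le2\Lambda N$. If $x_i=x_0+hi$ for all $i$ and $|h|\le2C$,
then $h=\pm1$.
\end{lemma}

\begin{proof}
Let $I=[\Lambda N,2\Lambda N]$. If the first assertion fails, then $v=0$ on
$I$. If the second fails, then $|h|\ge2$, since the $x_i$ are distinct. Up to a
sign, a shift and a reversal of $U$, the generating function of $v$ is then
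\[
  \bigl(1+z+\dots+z^{|h|-1}\bigr)^{k+1}\,U(z^{|h|}),
\]
and so $|v_n|\le|h|^{k+1}Q$. In both cases $v_n=O(N^k)$ on $I$, and no two chain
terms are adjacent in $b_0,\dots,b_{2\Lambda N}$.

Let $n\in I$. By (F2), at least $n/2-N$ of the terms $b_0,\dots,b_n$ equal $1$.
The small parts of $b_0,\dots,b_n$ thus add up to at least
$n/2-N-AN-1\ge2N$. This sum equals $\Delta^k(u-v)_n+w$, so
$\Delta^k(u-v)_n\ge N$ on $I$. By Lemma~\ref{lem:avg}, however, a convex
combination of these numbers is $O(1)$. This is a contradiction.
\end{proof}

By~\eqref{eq:ci}, no proper nonempty subset of the chain has a small sum. We
use this to show that a chain must be finished soon after it has been started.

\begin{lemma}\label{lem:finish}
We have $x_i\le CM$ for all $i$.
\end{lemma}

\begin{proof}
Suppose not. Let $n\in[M,CM]$, and let $i$ be the number of chain terms among
$b_0,\dots,b_n$. Then $0<i<M$ by Lemma~\ref{lem:early}. The large parts of
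burst terms are multiples of $Q=Mr$. So~\eqref{eq:ci} and (F1) give
\[
  s_n-w\in Q\Z+ir+O(r/M)+O(M^{3/2}),
\]
and therefore
\begin{equation}\label{eq:sigma}
  |s_n-w|\ge\sigma_i:=\tfrac12r\min(i,M-i).
\end{equation}

Cut $[M,CM]$ into intervals, starting a new one at every chain term and every
burst term. Consider one such interval, with length $\ell$ and last point $n$.
On it, $i$ is constant and $s_m$ changes by at most $A$ per step.
By~\eqref{eq:sigma}, $s_m-w$ has constant sign there. Lemma~\ref{lem:avg} now
gives
\[
  \ell\le4kn\,\sigma_i^{-1/k}.
\]
For $\ell<2k$ this holds as well, because $\sigma_i\le Q\le n^k$. In particular
$\ell\le n/2$, so the sum of $1/m$ over the interval is at most
$8k\sigma_i^{-1/k}$.

By (F2), there is at most one interval for each value of $i$, apart from
$O(\sqrt M)$ further ones. We have
$\sum_i\sigma_i^{-1/k}\le8MQ^{-1/k}$, and $MQ^{-1/k}\le32t^2\Lambda$
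by~\eqref{eq:sizes}. Hence
\[
  \log C\le\sum_{m=M}^{CM}\frac1m
  \le64kMQ^{-1/k}+O\bigl(\sqrt M\,r^{-1/k}\bigr)
  \le2^{11}kt^2\Lambda+1 .
\]
This contradicts the choice of $C$.
\end{proof}

\begin{lemma}\label{lem:piece}
There is $h\in\{1,-1\}$ with $x_i=x_0+hi$ for all $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finish} and (F2), there is an interval
$I\subseteq(CM,2CM]$ of length $\ell\asymp\sqrt M$ without chain terms and
burst terms. On $I$ we have $u_n=O(M^k)$ and $|\Delta^{k+1}u_n|\le A$. Since
$\Delta^ju$ varies on $I$ by at most $\ell\max_I|\Delta^{j+1}u|$,
Lemma~\ref{lem:avg} gives
\[
  \max_I|\Delta^ju|\le O(M^k/\ell^j)+\ell\max_I|\Delta^{j+1}u| .
\]
We apply this for $j=k$, $k-1$ and $k-2$ in turn. By~\eqref{eq:diff}, the sums
$S^0_n$, $S^1_n$ and $S^2_n$ are $O(M^{k/2+1})$ for $n\in I$.

Fix $n\in I$ and $j\in\{0,1,2\}$. By~\eqref{eq:iter} and (F1), the small parts
contribute $O(M^4)$ to $S^j_n$. So the large parts contribute $O(M^{k/2+1})$.
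Their contribution is a multiple of $E$, and $k-43>k/2+1$. By~\eqref{eq:sizes}
it is zero. We divide it by $E$ and reduce modulo $P$. The burst terms drop
out, because $P$ divides $Q/E$, and we obtain
\[
  \sum_ig_i\binom{n-x_i+j}{j}\equiv0\pmod P\qquad(j=0,1,2).
\]
The polynomials $x$ and $x^2$ are integer combinations of the three polynomials
$\binom{n-x+j}{j}$. Hence~\eqref{eq:twocong} holds, and
Theorem~\ref{thm:rigid} gives $x_i=x_0+hi$. Here $|h|\le CM/(M-1)\le2C$, so
$h=\pm1$ by Lemma~\ref{lem:early}.
\end{proof}

It remains to read off the value of $w$.

\begin{theorem}\label{thm:real}
For every integer $k\ge90$ there is a real series with
\[
  \RS_k=\bigl(\Z+\tfrac13\bigr)\cup\bigl(\Z-\tfrac13\bigr).
\]
\end{theorem}

\begin{proof}
One inclusion is Lemma~\ref{lem:lower}. For the other, let $\sum b_n$ and $w$
be as above. By Lemma~\ref{lem:piece}, for every large $t$ the chain of stage
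$t$ fills an interval $[p,p+M-1]$, in a direction $h=\pm1$. By
Lemma~\ref{lem:early} we have $p\le2\Lambda N$.

The only terms of the series that are not integers are the end terms of chains,
and every chain has sum zero. For large $t$, every other chain lies entirely
before or entirely after position $p$. For the late chains this follows from
Lemma~\ref{lem:piece}. For the finitely many early ones it holds because
$p\to\infty$. Hence $s_{p-1}\in\Z$.

On the interval $I=[2\Lambda N,4\Lambda N]\subseteq[p,p+M-2]$ we have
\[
  \Delta^k(u-v)_n=s_{p-1}+h/3-w,\qquad |v_n|\le Q\le N^k/t .
\]
Lemma~\ref{lem:avg} gives
\[
  |s_{p-1}+h/3-w|\le\Bigl(\frac{2k}{\Lambda N}\Bigr)^k
  \Bigl(\max_I|u_n|+\frac{N^k}t\Bigr).
\]
The right-hand side tends to zero as $t\to\infty$. Thus $w$ lies in the closed
set $\Z\pm\frac13$.
\end{proof}

\begin{remark}
We have not optimized the number $90$. The proof needs a large order because
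the modulus $P=O(M^{40})$ has to fit into terms of size $O(M^k)$.
\end{remark}

\subsection{Series with small terms}

The chains above could be spread out if there were infinitely many zeros to
fill the gaps. We now show that no counterexample has zero as a limit point of
its terms. We need two classical results. By a theorem of
M.~Riesz~\cite[Theorem~58]{HardyBook}, $\sum b_n$ is $(C,k)$-summable to $s$ if
and only if
\[
  \sum_{n<x}(1-n/x)^kb_n\to s\qquad(x\to\infty,\ x\in\R).
\]
By Hardy's second theorem of consistency~\cite{Hardy16}, this implies
$\sum_{n^K<x}(1-n^K/x)^kb_n\to s$ for every integer $K\ge1$. Consequently, a
$(C,k)$-sum is preserved if each $b_n$ is moved to position $n^K$ and the gaps
are filled with zeros.

\begin{theorem}\label{thm:tame}
Let $k\ge1$ and let $\sum a_n$ be a real series with $\liminf|a_n|=0$. Then
$\RS_k$ is empty, a point, a progression $\alpha\Z+\beta$, or $\R$.
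\end{theorem}

\begin{proof}
Replacing an absolutely summable subsequence by zeros translates $\RS_k$. So we
may assume that infinitely many terms are zero. Let $\mathcal H$ be the set of
all limits of sums $\sum_{n\in F_i}a_n$, where $F_1\subseteq F_2\subseteq\cdots$
are finite sets with union $\N$.

It is well known that $\mathcal H$ is empty or a coset of a closed subgroup of
$\R$, cf.~\cite{KK}. Indeed, $\mathcal H$ is closed. If the sums over
$F\subseteq F'\subseteq F''$ approximate $x,x',x''\in\mathcal H$, then the sum
over $F\cup(F''\setminus F')$ approximates $x-x'+x''$.

Moreover $\mathcal H\subseteq\RS_1\subseteq\RS_k$. To see this, list the terms
indexed by $F_1,F_2\setminus F_1,\dots$ in turn. Put so many zeros before each
group that the partial sums inside the groups contribute $o(1)$ to the
arithmetic means. It now suffices to show that $\RS_k\ne\mathcal H$ implies
$\RS_k=\R$.

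Let a rearrangement $\sum b_n$ be $(C,k)$-summable to $s\notin\mathcal H$. Then
there is $\delta>0$ with $|s_n-s|\ge\delta$ for all large $n$. By
Lemma~\ref{lem:avg}, for each $\varepsilon>0$ and all large $n$, the sequence
$s_m-s$ changes sign in $[n,(1+\varepsilon)n]$. So there are indices
$n_1<n_2<\cdots$ with $|b_{n_i}|\ge2\delta$ and $n_{i+1}/n_i\to1$.

Let $K=k+3$. Move each $b_n$ to position $n^K$ and fill the gaps with zeros.
This is again a rearrangement with sum $s$. Put $T_i=n_i^K$ and let $y\in\R$.
For each large $i$ in turn, exchange $b_{n_i}$ with a zero at a position
$T_i-\ell_i$, where
\[
  \ell_i=y\,(T_i-T_{i-1})/b_{n_i}+O(n_i).
\]
The error term allows us to avoid the $K$-th powers and the positions chosen
before. The $i$-th exchange alters the partial sums by a constant on an
interval of length $|\ell_i|=o(T_i)$ next to $T_i$. These alterations add up to
\[
  \ell_ib_{n_i}=y\,(T_i-T_{i-1})+O(n_i^{k+1}).
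\]
The errors with $T_i\le2T$ total $O(T^{(k+2)/K})=o(T)$. Since
$T_{i+1}/T_i\to1$, the sum of the first $T$ partial sums changes by $yT+o(T)$.
The new rearrangement is therefore $(C,k)$-summable to $s+y$.
\end{proof}

\section{Complex series}\label{sec:complex}

In the plane, small terms do not restore the regular picture. A series may
supply many terms in one direction and only few in any other. The partial sums
can then be averaged in that direction, while their orthogonal component must
be close to its limit. We let the direction change from stage to stage. The
resulting constraints force a rearrangement to follow a branch of a tree. The
idea of coding an analytic set by rearrangements goes back to Lorentz and
Zeller~\cite{LZ}.

Let $\mathcal A\subseteq\C$ be analytic with $0\in\mathcal A$.

\begin{lemma}\label{lem:tree}
There is a rooted tree with finite levels $T_0,T_1,\dots$ and with labels
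$w_v\in\C$ on its nodes, such that the labels converge along every infinite
branch and the set of these limits is $\mathcal A$.
\end{lemma}

\begin{proof}
Let $\varphi\colon\N^\N\to\mathcal A$ be continuous and onto. A node of level
$j$ is a list $(\sigma_0,\dots,\sigma_j)$ of finite sequences in $\N$, where
$\sigma_i$ is a prefix of $\sigma_{i+1}$ and both the length and the entries of
$\sigma_i$ are at most $i$. Its parent is obtained by deleting $\sigma_j$, and
its label is $\varphi(\sigma_j000\dots)$. Along a branch, each coordinate of
$\sigma_j000\dots$ changes at most once, so these sequences converge in
$\N^\N$. Every element of $\N^\N$ is such a limit.
\end{proof}

\subsection{The construction}

For $j\ge1$ let
\[
  \theta_j=\frac{j\pi}2+\frac1j,\qquad
  f_j(z)=\operatorname{Re}\bigl(ze^{-\mathrm i\theta_j}\bigr),\qquad
  d_j=\mathrm i\,e^{\mathrm i\theta_j}.
\]
Then $f_j(d_j)=0$, and $\inf_{l\ne j}|f_l(d_j)|>0$ for each $j$. Also,
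$f_j(z)\to0$ only if $z=0$.

The terms of the series will be integer combinations of rapidly growing complex
numbers, which we call \emph{symbols}. Stage $j\ge1$ has the following symbols,
in this order:
\[
  K_j\ \text{ and }\ X_v\ (v\in T_j)\quad\text{of \emph{type} }j+1,\qquad
  Y_v\ (v\in T_j)\ \text{ and }\ P_j\quad\text{of \emph{type} }j .
\]
A symbol of type $l$ is a positive multiple of $d_l$, except that $Y_v$ is
$w_v$ plus such a multiple. Write $v^-$ for the parent of $v$. The terms of
stage $j$ are
\begin{align*}
  \alpha_v&=K_j+X_v-Y_{v^-} &&(v\in T_j),\\
  \beta_v&=Y_v-X_v &&(v\in T_j),\\
  \gamma_j&=K_{j-1}-K_j-\sum_{v\in T_{j-1}}\alpha_v-\sum_{v\in T_{j-2}}\beta_v,
\end{align*}
together with $n_j$ copies each of $P_j$ and $-P_j$, the \emph{pulses}. Symbols
and terms of level at most $0$ are read as zero. The series consists of the
terms of all stages and infinitely many zeros.

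We treat sums of terms as formal combinations of symbols. Each symbol $Z$
occurs in finitely many terms. Let $m(Z)$ be the sum of the absolute values of
its coefficients in these terms. Then $m(P_j)=2n_j$, and the other numbers
$m(Z)$ depend only on the tree. We have
\begin{equation}\label{eq:tele}
  \gamma_1+\dots+\gamma_j
  =-K_j-\sum_{i\le j-1}\,\sum_{v\in T_i}\alpha_v
       -\sum_{i\le j-2}\,\sum_{v\in T_i}\beta_v .
\end{equation}
It follows that the coefficients of each symbol add up to zero over all terms.

\paragraph{The parameters.}
Call a term \emph{$j$-critical} if it belongs to a stage at most $j$ and is not
a pulse of stage $j$. Let $q_j$ be the number of these terms. Let $B_j$ be the
sum of their absolute values plus $|P_j|+\max_{v\in T_j}|w_v|$. Let $R_j$ be
the power of two in $[jB_j,2jB_j)$. We choose powers of two $t_j$ and integers
$h_j>q_j$ with $t_{j+1}=2^{h_j}t_j$, and we put $N_0=1$ and
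\[
  n_j=h_jR_j,\qquad N_j=2^{q_j+1}t_j,\qquad
  D_j=N_{j-1}^{\,j-1}+\sum_{v\in T_j\cup T_{j+1}}|w_v| .
\]
There are two requirements. Every symbol $Z$ of stage $j$ must satisfy
\begin{equation}\label{eq:grow}
  |f_l(Z)|\ge D_j+\sum_{Z'\text{ before }Z}m(Z')\,|Z'|
  \qquad\text{for all $l$ other than the type of $Z$},
\end{equation}
and we need
\begin{equation}\label{eq:start}
  t_j\ge5j\,q_jB_jR_j .
\end{equation}

For $j=1$ we choose the symbols one after the other and then take $t_1$ large.
Suppose that $t_j$ and the symbols of stage $j$ are fixed. Then $N_j$ and
$D_{j+1}$ are fixed too. For any value of $h_j$, the symbols of stage $j+1$ can
be chosen to satisfy~\eqref{eq:grow} and to have size $O(h_j)$, with a constant
independent of $h_j$. Then $q_{j+1}$, $B_{j+1}$ and $R_{j+1}$ are $O(h_j)$,
while $t_{j+1}=2^{h_j}t_j$. So~\eqref{eq:start} holds for $j+1$ once $h_j$ is
large.

\begin{lemma}\label{lem:clower}
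The series satisfies $\mathcal A\subseteq\RS_1$.
\end{lemma}

\begin{proof}
Let $w\in\mathcal A$, and take a branch $(v_j)$ with $w_{v_j}\to w$. Let $F_j$
consist of $\gamma_1,\dots,\gamma_j$, all $\alpha_v$ of level at most $j-1$,
all $\beta_v$ of level at most $j-2$, and the terms $\beta_{v_{j-1}}$,
$\alpha_{v_j}$ and $\beta_{v_j}$. These sets increase, and they exhaust the
terms of all stages other than the pulses. By~\eqref{eq:tele}, the sum of $F_j$
is
\[
  Y_{v_j}-X_{v_{j-1}}=w_{v_j}+\lambda_jP_j
\]
with $\lambda_j$ real, and $|\lambda_j|\le1$ by~\eqref{eq:grow}.

The range $[t_j,t_{j+1})$ consists of $h_j$ intervals of the form $[x,2x)$. Cut
each of them into $R_j$ \emph{periods} of equal length. This gives $n_j$
periods. Put the terms of $F_j\setminus F_{j-1}$ into the first $q_j$ positions
of the first period, where $F_0=\emptyset$. In each period, of length $\ell$
say, put one pair of pulses after the first $q_j$ positions. Choose their
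distance within $q_j+2$ of $|\lambda_j|\ell$. Let $-P_j$ come first if
$\lambda_j\ge0$, and $P_j$ otherwise. Fill all remaining positions with zeros.
This is a rearrangement.

The sum of $s_n-w_{v_j}$ over a full period has absolute value at most
\[
  (q_j+2)|P_j|+2q_jB_j\le5q_jB_j\le\ell/j,
\]
by~\eqref{eq:start}. Over an initial part of a period that ends at position
$n$, it is at most $\ell B_j\le nB_j/R_j\le n/j$. Since $w_{v_j}\to w$, the
arithmetic means of the partial sums tend to $w$.
\end{proof}

\begin{lemma}\label{lem:cupper}
For every $k\ge1$, the series satisfies $\RS_k\subseteq\mathcal A$.
\end{lemma}

\begin{proof}
Let a rearrangement $\sum b_n$ be $(C,k)$-summable to $w$, and let $l$ be
large. The last symbol in a term of stage $j$ belongs to stage $j$.
By~\eqref{eq:grow}, the term has absolute value at least $D_j$. For $j>l$ this
is at least $N_l^{\,l}$. Since $b_n=o(n^k)$, no term of a stage beyond $l$
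occurs before position $N_l$.

The range $[t_l,N_l)$ consists of $q_l+1$ intervals $[x,2x)$. One of them
contains no $l$-critical term, so $f_l(s_n)$ is constant on it. Let $e_l$ be a
point of this interval. Lemma~\ref{lem:avg} gives
\begin{equation}\label{eq:test}
  f_l(s_{e_l})-f_l(w)\to0\qquad(l\to\infty).
\end{equation}
The points $e_l$ increase, because $N_l\le t_{l+1}$. We say that a term is
\emph{used at time $l$} if it occurs among $b_0,\dots,b_{e_l}$.

Expand $s_{e_l}$ in symbols. The symbols of type $l$ contribute $f_l(y_l)$ to
$f_l(s_{e_l})$, where $y_l$ is the sum of the labels $w_v$ over all $v\in T_l$
for which $\beta_v$ is used at time $l$. Suppose that some symbol of another
type has a nonzero coefficient, and let the last such symbol belong to stage
$j$. Then~\eqref{eq:grow} and~\eqref{eq:test} give
\begin{equation}\label{eq:dom}
  D_j\le|w|+1+|y_l| .
\end{equation}

For large $l$, the definition of $D_j$ rules this out for $j\in\{l-1,l\}$. In
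particular, the coefficients of $K_l$, of $X_v$ for $v\in T_l$, and of $Y_v$
for $v\in T_{l-1}$ vanish. In this order, they tell us the following about
time~$l$.
\begin{enumerate}[i)]
\item At most one $\alpha_v$ with $v\in T_l$ is used.
\item For $v\in T_l$, the term $\beta_v$ is used if and only if $\alpha_v$ is.
\item For $v\in T_{l-1}$, the term $\beta_v$ is used if and only if
$\alpha_{v'}$ is used for a child $v'$ of $v$.
\end{enumerate}
By i) and ii), at most one $\beta_v$ with $v\in T_l$ is used at time $l$. If
there is one, then it is still used at time $l+1$. By iii) and ii), so is
$\beta_{v'}$ for a child $v'$ of $v$. Hence either $y_l=0$ for all large $l$,
or there is a branch $(v_l)$ with $y_l=w_{v_l}$ for all large $l$. In both
cases $y_l$ converges to a point $y\in\mathcal A$.

The right-hand side of~\eqref{eq:dom} is therefore bounded, and so is the stage
$j$ in it. But for large $l$, all terms that contain a symbol of such a stage
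are used at time $l$, and the coefficient of that symbol is then zero. So only
symbols of type $l$ remain, and $f_l(s_{e_l})=f_l(y_l)$ for large $l$.
By~\eqref{eq:test} we get $f_l(w-y)\to0$. Thus $w=y\in\mathcal A$.
\end{proof}

These two lemmas give the characterization announced in the introduction.

\begin{theorem}\label{thm:complex}
For every complex series and every $k\ge1$, the set $\RS_k$ is analytic.
Conversely, for every analytic set $\mathcal A\subseteq\C$ there is a complex
series with $\RS_k=\mathcal A$ for all $k\ge1$.
\end{theorem}

\begin{proof}
The pairs $(\pi,w)$ such that $\pi$ is a permutation and $\sum a_{\pi(n)}$ is
$(C,k)$-summable to $w$ form a Borel subset of $\N^\N\times\C$. Its projection
$\RS_k$ is analytic~\cite{Kechris}.

The empty set is realized by $1+1+1+\cdots$. If $\mathcal A$ is nonempty, pick
$a\in\mathcal A$ and apply the construction to $\mathcal A-a$.
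Lemmas~\ref{lem:clower} and~\ref{lem:cupper} give
\[
  \mathcal A-a\subseteq\RS_1\subseteq\RS_k\subseteq\mathcal A-a .
\]
Replacing one zero term by $a$ translates every rearrangement set by $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
F.~Bagemihl and P.~Erd\H{o}s.
Rearrangements of $C_1$-summable series.
\emph{Acta Math.}, 92:35--53, 1954.

\bibitem{DD}
I.~Daubechies and R.~DeVore.
Approximating a bandlimited function using very coarsely quantized data: a
family of stable sigma-delta modulators of arbitrary order.
\emph{Ann. of Math.}, 158:679--710, 2003.

\bibitem{Erdos}
P.~Erd\H{o}s.
Some unsolved problems.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 6:221--254, 1961.

\bibitem{Hardy16}
G.~H. Hardy.
The second theorem of consistency for summable series.
\emph{Proc. London Math. Soc. (2)}, 15:72--88, 1916.

\bibitem{HardyBook}
G.~H. Hardy.
\emph{Divergent Series}.
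Clarendon Press, Oxford, 1949.

\bibitem{KK}
M.~I. Kadets and V.~M. Kadets.
\emph{Series in Banach Spaces}.
Birkh\"auser, Basel, 1997.

\bibitem{Kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, New York, 1995.

\bibitem{Levy}
P.~L\'evy.
Sur les s\'eries semi-convergentes.
\emph{Nouv. Ann. Math. (4)}, 5:506--511, 1905.

\bibitem{LZ}
G.~G. Lorentz and K.~Zeller.
Series rearrangements and analytic sets.
\emph{Acta Math.}, 100:149--169, 1958.

\bibitem{Martens}
P.~Martens.
On sum ranges for $3n$-convergence.
arXiv:2609.01926, 2026.

\bibitem{Scottish}
R.~D. Mauldin, editor.
\emph{The Scottish Book}.
Birkh\"auser, second edition, 2015.

\bibitem{Steinitz}
E.~Steinitz.
Bedingt konvergente Reihen und konvexe Systeme.
\emph{J. Reine Angew. Math.}, 143:128--175, 1913.

\end{thebibliography}

\end{document}
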